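\documentclass[10pt,a4paper,twoside]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{{\bf Nonlinear stability of spherical galaxies in MOND\\ via sums of Lebesgue spaces and rearrangements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the nonlinear orbital stability, under perturbations with no symmetry, of every bounded spherical equilibrium of finite mass and energy
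\[
f_0=F\big(\tfrac12|v|^2+U_0(x)\big),\qquad F \hbox{ non-increasing},
\]
of the Vlasov equation in modified Newtonian dynamics. Both the Bekenstein--Milgrom field equation and its quasi-linear variant are covered. The Lagrangian of the field is cubic near zero and quadratic at infinity, and we treat it variationally in $L^2+L^3$. We show that, up to translations, $f_0$ is the only global minimizer of the energy among its rearrangements. Global weak solutions satisfying the energy inequality are also constructed.
\end{abstract}

\section{Introduction}

We are concerned with the Vlasov equation
\begin{equation}\label{V}\tag{${\cal V}$}
\partial_tf+v\cdot\n_xf-\n U\cdot\n_vf=0,\qquad (x,v)\in\R^3\times\R^3,
\end{equation}
for the stars of a galaxy, when the density $\rho=\rho_f=\int f\,dv$ generates the potential $U$ according to Milgrom's modified Newtonian dynamics (MOND) \cite{M83}. There are two standard field equations. The first, due to Bekenstein \& Milgrom \cite{BM}, is
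\begin{equation}\label{A}\tag{A}
\dv\big[\mu(|\n U|)\n U\big]=\rho,
\end{equation}
where $\mu(t)$ behaves like $t$ for small $t$ and like $1$ for large $t$. The second, known as QUMOND \cite{M10}, is
\begin{equation}\label{Q}\tag{Q}
\Delta U=\dv\big[\nu(|N_\rho|)N_\rho\big],\qquad N_\rho=\frac{x}{4\pi|x|^3}*\rho,
\end{equation}
where $t\mapsto t\nu(t)$ is the inverse of $t\mapsto t\mu(t)$. They give the same force when $\rho$ is radial, but not in general.

In Newtonian gravity ($\mu\equiv1$), the stability of the spherical equilibria which are decreasing functions of the particle energy is a classical problem. After the linear theory of Antonov and of \cite{DFB}, and the variational results of \cite{GR} among others, it was solved by Lemou, M\'ehats \& Rapha\"el \cite{LMR}. Much less is known in MOND. Rein \cite{R} constructed spherical equilibria with compact support. Frenkler \cite{F1} proved the stability of a class of them, obtained by minimizing an energy--Casimir functional. His analysis is confined to spherical symmetry, and he leaves open the removal of this restriction. As far as we know, no equilibrium has been proved stable under general perturbations, for either field equation.

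Here we remove both the symmetry of the perturbation and the restriction to energy--Casimir minimizers.

The first obstacle is the choice of a space for the field. The Lagrangian of \eqref{A} satisfies
\[
\Phi(\n U)\simeq\left\{\begin{array}{ll}|\n U|^2,&\hbox{if }|\n U|\ge1,\\ |\n U|^3,&\hbox{if }|\n U|\le1.\end{array}\right.
\]
For Lagrangians with growth $p$ at infinity and $q$ at zero, Azzollini, d'Avenia \& Pomponio \cite{ADP} proposed to put the gradient in $L^p+L^q$, and to obtain embeddings from the duality with $L^{p'}\cap L^{q'}$. We follow this idea with $p=2$ and $q=3$. Their existence theory requires $q$ to be less than the dimension, and here the two are equal. As a result potentials grow like $\log|x|$ and every galaxy has infinite field energy. We therefore place in $L^2+L^3$ the difference between the field and a fixed one, and we prove an embedding with the weight $(\log|x|)^{2/3}$. A finite renormalized energy controls the full logarithm, and this gap gives compactness.

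The second obstacle is that the equations degenerate where the field vanishes, which hinders an argument based on the second variation, such as that of \cite{LMR}. We replace it with a global inequality. As in \cite{WZS,Aly,LMR}, we rearrange $f$ with respect to a particle energy, and we use Talenti's method \cite{T} to reduce to radial densities. Then we transport each level set of $f_0$ radially, in the spirit of McCann \cite{Mc}. The main point is that both the kinetic and the potential energy are convex when the interpolated variable is $1/|x|$.\\

Throughout, $\mu\in C([0,+\infty))$ satisfies
\begin{enumerate}[label=($\mu$\arabic*), ref=$\mu$\arabic*]
\item\label{m1} $\mu$ is non-decreasing;
\item\label{m2} $\mu(t)/t\to1$ as $t\to0^+$, and $\mu(t)\to1$ as $t\to+\infty$.
\end{enumerate}

\begin{remark}
The usual choices $\mu(t)=t/(1+t)$ and $\mu(t)=t/\sqrt{1+t^2}$ are allowed. Set
\[
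\gamma(t)=t\nu(t),\qquad \Phi(t)=\int_0^ts\mu(s)\,ds,\qquad \Psi(t)=\int_0^t\gamma(s)\,ds.
\]
Then $\Phi$ and $\Psi$ are convex conjugates, $\nu$ is non-increasing with limit $1$, and
\[
\Phi(t)\simeq\min\{t^2,t^3\},\qquad \gamma(t)\simeq t^{1/2}+t,\qquad \Psi(t)=\big(\tfrac23+o(1)\big)t^{3/2}\ \hbox{ as }t\to0.
\]
\end{remark}

Let $w(x)=1+\log(1+|x|)$ and
\[
\|f\|=\iint\big(|v|^2+w(x)\big)|f|,\qquad \F=\Big\{f\in L^\infty(\R^6)\;\Big|\; f\ge0,\ \iint f=1,\ \|f\|<+\infty\Big\}.
\]
For $f,f_0\in\F$ we write $f\prec f_0$ if $\iint(f-s)_+\le\iint(f_0-s)_+$ for all $s\ge0$. This holds when $f$ and $f_0$ are equimeasurable, and it implies $\|f\|_\infty\le\|f_0\|_\infty$. The energy is
\[
H(f)=\K(f)+E(\rho_f),\qquad \K(f)=\frac12\iint|v|^2f.
\]
The potential energy $E$ and the field $\n U$ of each model are given in Definition \ref{de:E}.

An \emph{isotropic equilibrium} is a function $f_0\in\F$ of the form $F(\frac12|v|^2+U_0(x))$, where $F$ is non-increasing, $\rho_{f_0}$ is radial and $U_0$ is its potential. It is a stationary solution of both models.

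An \emph{admissible solution} with datum $f^{\rm in}\in\F$ is a weakly$^*$ continuous curve $f:[0,+\infty)\to\F$, locally bounded for $\|\cdot\|$, which solves \eqref{V} in the sense of distributions and satisfies
\[
f(0)=f^{\rm in},\qquad f(t)\prec f^{\rm in},\qquad H(f(t))\le H(f^{\rm in})\quad\hbox{for all }t\ge0.
\]
The following results hold for \eqref{A} and for \eqref{Q}, under (\ref{m1}) and (\ref{m2}).

\begin{theorem}\label{stab}
Let $f_0$ be an isotropic equilibrium. For all $\eps,L>0$ there is $\delta>0$ such that every admissible solution with $\|f^{\rm in}\|_\infty\le L$ and $\|f^{\rm in}-f_0\|<\delta$ satisfies
\[
\inf_{z\in\R^3}\|f(t,\cdot+z,\cdot)-f_0\|<\eps\qquad\hbox{for all }t\ge0.
\]
\end{theorem}

\begin{theorem}\label{min}
Let $f_0$ be an isotropic equilibrium. Then $H(f)\ge H(f_0)$ for all $f\in\F$ with $f\prec f_0$, and equality holds if and only if $f$ is a translate of $f_0$ in $x$. Moreover, each element of $\F$ is equimeasurable with exactly one isotropic equilibrium.
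\end{theorem}

\begin{theorem}\label{ex}
Every $f^{\rm in}\in\F$ is the datum of an admissible solution.
\end{theorem}

\begin{remark}
We do not require $F$ to be continuous or strictly monotone, nor $f_0$ to have compact support. Thus bounded polytropes, King models, step functions and the isothermal spheres \cite{M84} of finite energy are all included.

The normalization of the mass is harmless. Both models are invariant under $f\mapsto\lambda^{-5/2}f(\lambda^{-1/2}t,\lambda^{-1}x,\lambda^{-1/2}v)$, which multiplies the mass by $\lambda^2$ and acts continuously for $\|\cdot\|$. Hence Theorem \ref{stab} extends to perturbations that change the mass.
\end{remark}

\begin{remark}
We do not prove that admissible solutions are unique; Theorem \ref{stab} applies to all of them. Equation \eqref{Q} is analysed in \cite{F2}, and we claim no priority for the bare existence of weak solutions in that model. What we need from Theorem \ref{ex} is the energy inequality without symmetry.
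\end{remark}

Section \ref{se:fs} contains the embedding theorem, the construction of the field and a lower bound for the energy. In Section \ref{se:st} we prove the rearrangement inequalities, deduce Theorems \ref{stab} and \ref{min}, and finally construct admissible solutions.

\subsection*{Notation}
\begin{itemize}
\item $B_r$ is the ball of radius $r$ centred at $0$ in $\R^3$, and $\langle x\rangle=1+|x|$.
\item For a vector $\xi$ we write $\Phi(\xi)=\Phi(|\xi|)$ and $\Psi(\xi)=\Psi(|\xi|)$. Radial functions are identified with their profiles.
\item $\Ro$ is the set of probability densities $\rho\in L^{5/3}(\R^3)$ with $\int w\rho<+\infty$. The symmetric decreasing rearrangement of $\rho$ is $\rho^*$; it belongs to $\Ro$ if $\rho$ does.
\item $c,C$ are positive constants, and $a\simeq b$ means $ca\le b\le Ca$.
\item The subscripts $A$ and $Q$ indicate the model. We omit them in statements valid for both.
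\end{itemize}

\section{The functional setting}\label{se:fs}

\begin{definition}
Let $\Y=L^2+L^3$ be the space of vector fields on $\R^3$ with finite norm
\[
\|\xi\|_{2,3}=\inf\{\|\xi_1\|_2+\|\xi_2\|_3\mid \xi=\xi_1+\xi_2\}.
\]
We set $\Y_Q=\Y$ and $\Y_A=\{\xi\in\Y\mid\operatorname{curl}\xi=0\}$.
\end{definition}

The space $\Y$ is reflexive and its dual is $\Y'=L^2\cap L^{3/2}$ (see \cite{BPR} and \cite[Section 2]{ADP}). We denote the dual norm by $\|\cdot\|_*$. Splitting $\xi$ into its parts on $\{|\xi|>1\}$ and $\{|\xi|\le1\}$, we get
\begin{equation}\label{split}
\int\Phi(\xi/2)\ge c\min\{\|\xi\|_{2,3}^2,\|\xi\|_{2,3}^3\}.
\end{equation}
The operator $\Pi=\n\Delta^{-1}\dv$ is bounded on each $L^r$, $1<r<\infty$, hence on $\Y$ and $\Y'$, and it is symmetric for their pairing. It is a projection of $\Y$ onto $\Y_A$, since $\Y$ contains no nonzero harmonic field.

As a reference we take the density $\chi=|B_1|^{-1}1_{B_1}$, and we put
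\[
\bar N=N_\chi=\frac{x}{4\pi\max\{1,|x|\}^3},\qquad \bar G=\nu(|\bar N|)\bar N=\n\bar U,\qquad\bar U(0)=0.
\]
Then $|\bar G|\le C\langle x\rangle^{-1}$, $1+\bar U\simeq w$ and $\n\Phi(\bar G)=\bar N$. The field $\bar G$ just fails to be in $\Y$.

We state the embedding in its dual form, which is the one we use.

\begin{theorem}\label{emb}
The linear map $\sigma\mapsto Z_\sigma=N_\sigma-(\int\sigma)\bar N$ satisfies
\begin{equation}\label{eq:emb}
\|Z_\sigma\|_*\le C\Big(\|\sigma\|_{6/5}+\int w^{2/3}|\sigma|\Big),\qquad\int\langle x\rangle^{-1}|Z_\sigma|\le C\int w|\sigma|.
\end{equation}
If $\rho_n\in\Ro$, $\sup_n\int w\rho_n<+\infty$ and $\rho_n\rightharpoonup\rho$ in $L^{5/3}$, then $\rho\in\Ro$ and $Z_{\rho_n}\to Z_\rho$ in $\Y'$.
\end{theorem}

\begin{proof}
The kernel $k_0=x/(4\pi|x|^3)-\bar N$ vanishes outside $B_1$, and $|k_0|\le|x|^{-2}$. We have
\[
Z_\sigma=k_0*\sigma+\int\big(\bar N(\cdot-y)-\bar N\big)\sigma(y)\,dy.
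\]
By the Hardy--Littlewood--Sobolev and Young inequalities,
\begin{equation}\label{k0}
\|k_0*\sigma\|_2+\|k_0*\sigma\|_{3/2}\le C\|\sigma\|_{6/5},\qquad\|k_0*\sigma\|_1\le C\|\sigma\|_1.
\end{equation}
For $|x|>2|y|+2$ we have $|\bar N(x-y)-\bar N(x)|\le C|y||x|^{-3}$. In the remaining ball we use $|\bar N|\le C\langle x\rangle^{-2}$ and H\"older's inequality. This gives
\begin{equation}\label{tr}
\|\bar N(\cdot-y)-\bar N\|_{3/2}\le Cw(y)^{2/3},\qquad\int\frac{|\bar N(x-y)-\bar N(x)|}{\langle x\rangle}\,dx\le Cw(y).
\end{equation}
Since also $\bar N\in L^2$, \eqref{eq:emb} follows.

The bound on $\int w\rho_n$ prevents loss of mass, so $\rho\in\Ro$. Let $\sigma_n=\rho_n-\rho$. Then $\int_{B_R^c}w^{2/3}|\sigma_n|\le Cw(R)^{-1/3}$. By interpolation and \eqref{eq:emb}, the contribution of $\sigma_n1_{B_R^c}$ to $Z_{\sigma_n}$ is small in $\Y'$ for large $R$, uniformly in $n$.

For fixed $R$, the map $\sigma\mapsto Z_\sigma$ is compact from $L^{5/3}(B_R)$ to $\Y'$. Indeed it is bounded into $W^{1,5/3}_{\rm loc}$, which embeds compactly in $L^2_{\rm loc}$, and $|Z_\sigma|\le C_R\|\sigma\|_1|x|^{-3}$ for $|x|>2R+2$.
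\end{proof}

For $\xi\in\Y$ and $Z\in\Y'$ let
\[
\D(\xi)=\int\big[\Phi(\bar G+\xi)-\Phi(\bar G)-\bar N\cdot\xi\big]\in[0,+\infty],\qquad I_Z(\xi)=\D(\xi)-\int Z\cdot\xi.
\]

\begin{proposition}\label{pr:xi}
On each of $\Y_A$ and $\Y_Q$, the functional $I_Z$ has a unique minimizer $\xi_Z$. We have $\xi_0=0$ and
\begin{equation}\label{hol}
\|\xi_Z-\xi_{Z'}\|_{2,3}\le C\big(\|Z-Z'\|_*+\|Z-Z'\|_*^{1/2}\big).
\end{equation}
The function $J(Z)=I_Z(\xi_Z)$ is of class $C^1$ on $\Y'$, with $J'(Z)=-\xi_Z$.
\end{proposition}

\begin{proof}
By (\ref{m1}), $t\mapsto\Phi(\sqrt t)$ is convex, hence superadditive. The parallelogram law then gives the Clarkson inequality
\begin{equation}\label{cl}
\Phi(a)+\Phi(b)\ge2\Phi\Big(\frac{a+b}2\Big)+2\Phi\Big(\frac{a-b}2\Big),\qquad a,b\in\R^3.
\end{equation}
In particular the integrand of $\D$ is at least $2\Phi(\xi/2)$, so $I_Z$ is coercive by \eqref{split}. It is convex, lower semicontinuous by Fatou's lemma, and $I_Z(0)=0$. Thus it has a minimizer $\xi_Z$.

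By \eqref{cl}, $I_Z(\xi)\ge I_Z(\xi_Z)+2\int\Phi((\xi-\xi_Z)/2)$ on the subspace, which proves uniqueness. Adding this inequality for $Z$ and for $Z'$, we find
\[
4\int\Phi\Big(\frac{\xi_Z-\xi_{Z'}}2\Big)\le\int(Z-Z')\cdot(\xi_Z-\xi_{Z'}),
\]
and \eqref{hol} follows from \eqref{split}. Finally, minimality gives
\[
-\int(Z'-Z)\cdot\xi_{Z'}\le J(Z')-J(Z)\le-\int(Z'-Z)\cdot\xi_Z.\qedhere
\]
\end{proof}

\begin{definition}\label{de:E}
The field and the potential energy of $\rho\in\Ro$ are
\[
\n U_\rho=\bar G+\Pi\xi_{Z_\rho},\qquad E(\rho)=\int(\rho-\chi)\bar U+J(Z_\rho),
\]
where the minimum is taken over $\Y_A$ for \eqref{A} and over $\Y_Q$ for \eqref{Q}.
\end{definition}

For \eqref{A} this is the variational principle of \cite{BM}, with the infinite energy of $\chi$ subtracted.

\begin{proposition}\label{pr:E}
Let $\rho\in\Ro$. Then:
\begin{enumerate}[label=({\rm\roman*}), ref=({\rm\roman*})]
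\item\label{e1} $U_\rho$ solves the corresponding field equation in the sense of distributions;
\item\label{e2} $E_A(\rho)\ge E_Q(\rho)=-\int[\Psi(N_\rho)-\Psi(\bar N)]$, the integral is absolutely convergent, and $E_Q$ is translation invariant;
\item\label{e3} if $\rho$ is radial about some point, the two models give the same field and the same energy;
\item\label{e4} if $\rho_n\rightharpoonup\rho$ as in Theorem \ref{emb}, then $\n U_{\rho_n}-\n U_\rho\to0$ in $\Y$ and $J(Z_{\rho_n})\to J(Z_\rho)$; in particular $E(\rho)\le\liminf_nE(\rho_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z=Z_\rho$. For \eqref{A}, varying $\xi_Z$ in the directions $\n\varphi$ with $\varphi\in C_c^\infty$ gives $\dv\n\Phi(\bar G+\xi_Z)=\dv(\bar N+Z)=\rho$.

For \eqref{Q}, the integrand of $I_Z$ is minimized pointwise by $\xi=\nu(|N_\rho|)N_\rho-\bar G$, with value
\[
-\Psi(N_\rho)+\Psi(\bar N)+Z\cdot\bar G.
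\]
This value lies between $2\Phi(\xi/2)-|Z||\xi|$ and $0$. Hence $|\xi|\le C(|Z|+|Z|^{1/2})$, so $\xi\in\Y$ and the value is integrable. Therefore $\xi=\xi_Z$, and \ref{e1} follows. If $\rho$ is radial about a point, this $\xi$ is curl free, which gives \ref{e3}.

By \eqref{eq:emb}, $Z\cdot\bar G$ is integrable, and by Gauss' theorem
\[
\int Z\cdot\bar G=\int_0^\infty\bar U'(r)\int_{B_r}(\rho-\chi)\,dx\,dr=-\int(\rho-\chi)\bar U.
\]
This proves the formula for $E_Q$, and $E_A\ge E_Q$ because $\Y_A\subset\Y_Q$. Next, for all $y\in\R^3$,
\begin{equation}\label{zero}
\int\big|\Psi(\bar N(\cdot-y))-\Psi(\bar N)\big|\le Cw(y),\qquad\int\big[\Psi(\bar N(\cdot-y))-\Psi(\bar N)\big]=0.
\end{equation}
For the first, the integrand is at most $C(\langle x\rangle^{-1}+\langle x-y\rangle^{-1})|\bar N(x-y)-\bar N(x)|$, and we use \eqref{tr} and the symmetry $x\mapsto y-x$. For the second, the integral over $B_R$ reduces to integrals of a function $O(R^{-3})$ over sets of measure $O(R^2)$. Translation invariance follows.

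Finally, \ref{e4} is a consequence of Theorem \ref{emb}, Proposition \ref{pr:xi} and $\bar U\ge0$.
\end{proof}

\begin{remark}\label{re:rad}
If $\rho\in\Ro$ is radial and $m(r)=\int_{B_r}\rho$, then $U_\rho'(r)=\gamma(m(r)/4\pi r^2)$ and $m(r)\le Cr^{6/5}$. We normalize $U_\rho(0)=0$. If $\rho=\rho^*$, it follows that $U_\rho$ is continuous and strictly increasing, $rU_\rho'$ is bounded, and $1+U_\rho\simeq w$. This applies to isotropic equilibria.

For radial $\rho_1,\rho_2\in\Ro$ with mass functions $m_1,m_2$, \ref{e2} reads
\begin{equation}\label{rad}
E(\rho_2)-E(\rho_1)=-\int_0^\infty\!\!\int_{m_1(t)}^{m_2(t)}\gamma\Big(\frac k{4\pi t^2}\Big)dk\,dt.
\end{equation}
Since $\gamma$ is increasing, we deduce
\begin{equation}\label{conc}
E(\rho_2)-E(\rho_1)\le-\int_0^\infty(m_2-m_1)U_{\rho_1}'\,dt=\int(\rho_2-\rho_1)U_{\rho_1}.
\end{equation}
\end{remark}

The next estimate says that a galaxy of bounded energy cannot split.

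\begin{lemma}\label{le:low}
For all $\rho\in\Ro$,
\[
E_Q(\rho)\ge c\iint w(y-z)\rho(y)\rho(z)\,dy\,dz-C\big(1+\|\rho\|_{6/5}^2\big).
\]
\end{lemma}

\begin{proof}
Write $N_\rho=\bar N*\rho+k_0*\rho$. The first term is bounded by a constant, so
\[
\Psi(N_\rho)\le\Psi(\bar N*\rho)+C\big(|k_0*\rho|+|k_0*\rho|^2\big).
\]
By \eqref{k0}, the integral of the last term is at most $C(1+\|\rho\|_{6/5}^2)$. Let $a_y=\bar N(\cdot-y)$ and
\[
\Theta_{y,z}=\tfrac12\Psi(a_y)+\tfrac12\Psi(a_z)-\Psi\big(\tfrac12(a_y+a_z)\big)\ge0.
\]
Since $\bar N*\rho=\iint\frac12(a_y+a_z)\rho(y)\rho(z)$, Jensen's inequality and \eqref{zero} give
\[
-\int\big[\Psi(\bar N*\rho)-\Psi(\bar N)\big]\ge\iint\Big(\int\Theta_{y,z}\,dx\Big)\rho(y)\rho(z)\,dy\,dz.
\]
If $R_1\le|x-y|\le|y-z|/4$, with $R_1$ a large constant, then $|a_z|\le|a_y|/9$. As $(5/9)^{3/2}<1/2$, at such points
\[
\Theta_{y,z}\ge\tfrac12\Psi(a_y)-\Psi(\tfrac59a_y)\ge c|x-y|^{-3}.
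\]
Hence $\int\Theta_{y,z}\,dx\ge cw(y-z)-C$.
\end{proof}

We shall combine this with the classical interpolation inequalities for $f\in\F$,
\begin{equation}\label{int}
\|\rho_f\|_{5/3}\le C\|f\|_\infty^{2/5}\K(f)^{3/5},\qquad\|\rho_f\|_{6/5}^2\le C\|f\|_\infty^{1/3}\K(f)^{1/2}.
\end{equation}

\section{Minimality and stability of equilibria}\label{se:st}

Since $H_A\ge H_Q$, with equality on isotropic equilibria, it is enough to estimate $H_Q$ from below. We begin with the potential energy. Inequality \eqref{tal} below goes back to \cite{T,ALT}; we include the proof.

\begin{lemma}\label{le:tal}
For $\rho\in\Ro$ we have $E_Q(\rho)\ge E(\rho^*)$, with equality only if $\rho$ is a translate of $\rho^*$.
\end{lemma}

\begin{proof}
We claim that, for every $\kappa>0$,
\begin{equation}\label{tal}
\int\min\{|N_\rho|^2,\kappa\}\le\int\min\{|N_{\rho^*}|^2,\kappa\}.
\end{equation}
The function $u=(4\pi|x|)^{-1}*\rho$ is positive, continuous and vanishes at infinity, and $\n u=-N_\rho\in L^2$. For $0<t<\max u$ put
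\[
\theta(t)=|\{u>t\}|=|B_{r(t)}|,\qquad k(t)=\int_{\{u>t\}}\rho,
\]
and let $n(t)$ be the value of $|N_{\rho^*}|$ on $\partial B_{r(t)}$. Then $k(t)\le\int_{B_{r(t)}}\rho^*=4\pi r(t)^2n(t)$.

Testing $-\Delta u=\rho$ with $(u-t)_+$ shows that the image of $|\n u|^2dx$ under $u$ is $k(t)\,dt$. The isoperimetric inequality, the coarea formula and the Cauchy--Schwarz inequality give $(4\pi r^2)^2\le-\theta'k$ for a.e. $t$. Therefore $k\le-\theta'n^2$.

Let $\lambda$ be the image of Lebesgue measure under $u$, with its atoms removed. Then $-\theta'dt\le\lambda$. Since $\n u=0$ a.e. on each level set,
\[
\int\min\{|\n u|^2,\kappa\}\le\int_{\{n^2\le\kappa\}}k\,dt+\kappa\,\lambda(\{n^2>\kappa\})\le\int\min\{n^2,\kappa\}\,d\lambda.
\]
The image of $\lambda$ under $\theta$ is dominated by Lebesgue measure, and \eqref{tal} follows.

As $\nu$ is non-increasing with limit $1$, there is a positive measure $\beta$ on $(0,+\infty)$ with $\beta((\kappa,+\infty))=\frac12(\nu(\sqrt\kappa)-1)$. It satisfies
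\[
\Psi(t)=\tfrac12t^2+\int\min\{t^2,\kappa\}\,d\beta(\kappa).
\]
We insert this in $E_Q(\rho)-E(\rho^*)=\int[\Psi(N_{\rho^*})-\Psi(N_\rho)]$. Fubini's theorem applies, because this integral converges absolutely and, for each $x$, the difference of the two minima has constant sign in $\kappa$. By \eqref{tal},
\[
E_Q(\rho)-E(\rho^*)\ge\tfrac12\big(\|N_{\rho^*}\|_2^2-\|N_\rho\|_2^2\big)=\iint\frac{\rho^*(x)\rho^*(y)-\rho(x)\rho(y)}{8\pi|x-y|}\,dx\,dy.
\]
By the strict Riesz rearrangement inequality \cite[Theorem 3.9]{LL}, the last integral is positive unless $\rho$ is a translate of $\rho^*$.
\end{proof}

Let $V$ be the potential of a symmetric decreasing density in $\Ro$, and let $e_V=\frac12|v|^2+V(x)$. With $\omega=\frac{4\pi}32^{3/2}$, the function
\[
a(t)=|\{e_V<t\}|=\omega\int(t-V)_+^{3/2}\,dx
\]
is an increasing homeomorphism of $[0,+\infty)$. Given $f_0\in\F$ and $s>0$, define $t_s$ by $a(t_s)=|\{f_0>s\}|$, and set
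\[
f_0^V=F_V(e_V),\qquad F_V(t)=|\{s>0\mid t_s>t\}|.
\]
The function $F_V$ is non-increasing and right continuous, and $\{f_0^V>s\}=\{e_V<t_s\}$. In particular $f_0^V$ is equimeasurable with $f_0$.

\begin{proposition}\label{pr:red}
Let $f,f_0\in\F$ with $f\prec f_0$. Let $V$ be the potential of $\rho_f^*$ and $g=f_0^V$. Then $g\in\F$ and $H_Q(f)\ge H(g)$. If equality holds, then $g$ is an isotropic equilibrium and $f$ is a translate of $g$.
\end{proposition}

\begin{proof}
Let $t>0$ and $s=F_V(t)$, so that $g\ge s$ on $\{e_V<t\}$ and $g\le s$ elsewhere. For every set $S$ with $|S|\le a(t)$,
\begin{equation}\label{bath}
\iint_Sf\le s|S|+\iint(f-s)_+\le sa(t)+\iint(g-s)_+=\iint_{\{e_V<t\}}g.
\end{equation}
Write $\rho=\rho_f$. By Ryff's theorem \cite[Chapter 2, Section 7]{BS}, there is a function $r(x)$ on $\{\rho>0\}$, distributed as $|x|$ is on $\{\rho^*>0\}$, such that $\rho(x)=\rho^*(r(x))$. The sets
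\[
S_t=\{(x,v)\mid\rho(x)>0,\ \tfrac12|v|^2+V(r(x))<t\}
\]
satisfy $|S_t|\le a(t)$. Hence
\begin{equation}\label{bath2}
\K(f)+\int\rho^*V=\int_0^\infty\Big(1-\iint_{S_t}f\Big)dt\ge\K(g)+\int\rho_gV.
\end{equation}
Since $1+V\simeq w$, this shows that $g\in\F$. By Lemma \ref{le:tal}, \eqref{bath2} and \eqref{conc},
\[
H_Q(f)\ge\K(f)+E(\rho^*)\ge\K(g)+\int(\rho_g-\rho^*)V+E(\rho^*)\ge H(g).
\]

Suppose that equality holds. By Lemma \ref{le:tal} we may translate $f$ so that $\rho=\rho^*$, and then $\iint e_Vf=\iint e_Vg$. Thus \eqref{bath} with $S=\{e_V<t\}$ is an equality for a.e. $t$. For such $t$, this forces $f\ge F_V(t)$ a.e. on $\{e_V<t\}$. By right continuity $f\ge g$, and $f=g$ because the masses agree. In particular $V$ is the potential of $\rho_g$.
\end{proof}

We come to the central inequality, which compares an equilibrium with the functions just constructed.

\begin{proposition}\label{pr:rad}
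Let $f_0$ be an isotropic equilibrium, let $V$ be the potential of a symmetric decreasing density in $\Ro$, and assume that $g=f_0^V\in\F$. Then $H(g)\ge H(f_0)$, with equality only if $g=f_0$.
\end{proposition}

\begin{proof}
Let $0<s<\|f_0\|_\infty$. Up to null sets, $\{f_0>s\}=\{e_{U_0}<t_s^0\}$ for some $t^0_s>0$. The level sets $\{f_0>s\}$ and $\{g>s\}$ have spatial densities
\[
\rho_s^0=\omega(t_s^0-U_0)_+^{3/2},\qquad\rho_s=\omega(t_s-V)_+^{3/2},
\]
with equal integrals. Their kinetic energies are
\[
K_s^0=\tfrac35\omega^{-2/3}\int(\rho_s^0)^{5/3},\qquad K_s=\tfrac35\omega^{-2/3}\int\rho_s^{5/3}.
\]
Integrating these four quantities in $s$, we recover $\rho_{f_0}$, $\rho_g$, $\K(f_0)$ and $\K(g)$.

The densities $\rho_s^0$ and $\rho_s$ are continuous, and are positive exactly on balls $B_{R_s^0}$ and $B_{R_s}$. Define $T=T_s(r)$ by $\int_{B_T}\rho_s=\int_{B_r}\rho_s^0$. This is a $C^1$ diffeomorphism of $(0,R_s^0)$ onto $(0,R_s)$. Put
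\[
b=\frac rT,\qquad h=\frac{T^2T'}{r^2}=\frac{\rho_s^0(r)}{\rho_s(T)},\qquad\zeta=r-\frac{r^2}T.
\]
The function $b$ has a finite limit at $r=0$, so it is bounded, and $h$ is integrable on $B_{R_s^0}$.

\medskip
As a first step, we estimate the kinetic energy. The pressure $P=\frac25\omega^{-2/3}(\rho_s^0)^{5/3}$ vanishes at $R_s^0$ and satisfies $P'=-\rho_s^0U_0'$. A change of variables gives
\[
K_s-K_s^0=\frac32\int P\,(h^{-2/3}-1)\,dx.
\]
Since $r^{-2}(r^2\zeta)'=3-4b+b^4h$, an integration by parts gives
\[
\int\rho_s^0\,U_0'\,\zeta\,dx=\int P\,(3-4b+b^4h)\,dx.
\]
Adding, we obtain
\begin{equation}\label{kin}
K_s-K_s^0+\int\rho_s^0\,U_0'\,\zeta\,dx=\int P\Big(\frac32h^{-2/3}+\frac32+b^4h-4b\Big)dx=:d_s.
\end{equation}
Apply the arithmetic-geometric mean inequality to $h^{-2/3}$, $1$, $b^4h$ with weights $\frac38,\frac38,\frac14$. It shows that the bracket is non-negative and vanishes only for $b=h=1$. So $d_s\ge0$, and $d_s=0$ only if $\rho_s=\rho_s^0$.

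Let $\mathsf p$ be the probability measure $\rho_s^0(x)\,dx\,ds$. We have $U_0'\zeta\le rU_0'\le C$ and $\int\rho_s^0U_0'\zeta\ge K_s^0-K_s$. Hence $U_0'\zeta\in L^1(\mathsf p)$, and \eqref{kin} yields
\begin{equation}\label{kin2}
\K(g)-\K(f_0)=\int d_s\,ds-\int U_0'\zeta\,d\mathsf p.
\end{equation}

\medskip
As a second step, we estimate the potential energy. The mass functions of $\rho_{f_0}$ and $\rho_g$ are $m_0(t)=\mathsf p(r<t)$ and $m(t)=\mathsf p(T<t)$. Under $\mathsf p$, the variable $m_0(r)$ is uniformly distributed on $(0,1)$. Let $\Gamma(r,t)=\gamma(m_0(r)/4\pi t^2)$. Since $\gamma$ is increasing,
\[
\int_0^{m_0(t)}\gamma\Big(\frac k{4\pi t^2}\Big)dk=\int_{\{r<t\}}\Gamma\,d\mathsf p,\qquad\int_0^{m(t)}\gamma\Big(\frac k{4\pi t^2}\Big)dk\le\int_{\{T<t\}}\Gamma\,d\mathsf p.
\]
As $\nu$ is non-increasing, $t^2\Gamma(r,t)$ is non-decreasing in $t$, and it equals $r^2U_0'(r)$ at $t=r$. Thus, both for $T\ge r$ and for $T<r$,
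\[
\int_r^T\Gamma(r,t)\,dt\ge r^2U_0'(r)\int_r^T\frac{dt}{t^2}=U_0'\zeta.
\]
In particular the negative part of $(1_{\{r<t\}}-1_{\{T<t\}})\Gamma$ is integrable for $dt\,d\mathsf p$. By \eqref{rad} and Fubini's theorem,
\[
E(\rho_g)-E(\rho_{f_0})\ge\int\Big(\int_r^T\Gamma(r,t)\,dt\Big)d\mathsf p\ge\int U_0'\zeta\,d\mathsf p.
\]

\medskip
Together with \eqref{kin2}, this gives $H(g)-H(f_0)\ge\int d_s\,ds\ge0$. In the case of equality, $\rho_s=\rho_s^0$ for a.e. $s$. For fixed $x$ the level sets of $g$ and $f_0$ are balls centred at $v=0$, so $g=f_0$.
\end{proof}

It remains to prove that minimizing sequences are compact.

\begin{proposition}\label{pr:cpt}
Let $f_0\in\F$ and $c_0=\inf\{H_Q(f)\mid f\in\F,\ f\prec f_0\}$. Then $c_0$ is finite. Let $\{f_n\}_n\subset\F$ be bounded in $L^\infty$, with
\[
\limsup_nH_Q(f_n)\le c_0,\qquad\limsup_n\iint(f_n-s)_+\le\iint(f_0-s)_+\quad\hbox{for all }s\ge0.
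\]
Then, up to a subsequence and to translations in $x$, $\|f_n-g\|\to0$, where $g$ is an isotropic equilibrium equimeasurable with $f_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:low} and \eqref{int}, for $f\in\F$ with $\|f\|_\infty\le L$ we have
\[
H_Q(f)\ge\tfrac12\K(f)+c\iint w(y-z)\rho_f(y)\rho_f(z)\,dy\,dz-C_L.
\]
Hence $c_0$ is finite, $\K(f_n)$ is bounded, and there are points $z_n$ with $\int w(y-z_n)\rho_{f_n}(y)\,dy\le C$. After translations, $\|f_n\|$ is bounded.

Along a subsequence, $f_n\rightharpoonup f$ weakly$^*$ in $L^\infty$ and weakly in $L^1$ and $L^2$, and $\rho_{f_n}\rightharpoonup\rho_f$ in $L^{5/3}$. By lower semicontinuity and \ref{e4} of Proposition \ref{pr:E}, we have $f\in\F$, $f\prec f_0$ and $H_Q(f)\le c_0$. So $f$ is a minimizer, and equality holds in Proposition \ref{pr:red}. After one more translation, $f=g$ is an isotropic equilibrium equimeasurable with $f_0$.

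If $L$ bounds $\|f_n\|_\infty$, Fatou's lemma gives
\[
\limsup_n\iint f_n^2=\limsup_n\,2\int_0^L\!\!\iint(f_n-s)_+\,ds\le\iint f_0^2=\iint g^2.
\]
Thus $f_n\to g$ in $L^2$ and, along a subsequence, a.e. Since $H_Q(f_n)\to H_Q(g)$ and $J(Z_{\rho_{f_n}})\to J(Z_{\rho_g})$, we also have
\[
\iint\big(1+\tfrac12|v|^2+\bar U\big)f_n\to\iint\big(1+\tfrac12|v|^2+\bar U\big)g.
\]
Scheff\'e's lemma gives $\|f_n-g\|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Let $f\prec f_0$ and let $g$ be as in Proposition \ref{pr:red}. By that proposition and Proposition \ref{pr:rad},
\[
H_A(f)\ge H_Q(f)\ge H(g)\ge H(f_0).
\]
If $H(f)=H(f_0)$ in either model, then $g=f_0$ and $f$ is a translate of $g$. Conversely, the translates of $f_0$ have energy $H(f_0)$ by \ref{e2} and \ref{e3} of Proposition \ref{pr:E}.

Given any element of $\F$, Proposition \ref{pr:cpt} applied to a minimizing sequence provides an isotropic equilibrium equimeasurable with it. By the first part, two such equilibria have the same energy and are translates of each other. Both have radial densities, so they coincide.
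\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Otherwise there are admissible solutions $f_n$ and times $t_n$ such that
\[
\|f_n^{\rm in}\|_\infty\le L,\qquad\|f_n^{\rm in}-f_0\|\to0,\qquad\inf_z\|f_n(t_n,\cdot+z,\cdot)-f_0\|\ge\eps.
\]
By \eqref{int} and \ref{e4} of Proposition \ref{pr:E}, $H(f_n^{\rm in})\to H(f_0)$. By Theorem \ref{min}, $H(f_0)=c_0$. Moreover
\[
H_Q(f_n(t_n))\le H(f_n(t_n))\le H(f_n^{\rm in}),\qquad f_n(t_n)\prec f_n^{\rm in}.
\]
So Proposition \ref{pr:cpt} applies to $\{f_n(t_n)\}_n$. Up to translations, a subsequence converges to an isotropic equilibrium equimeasurable with $f_0$. By Theorem \ref{min} this is $f_0$, a contradiction.
\end{proof}

\subsection{Global admissible solutions}

We regularize the force in a way that preserves the energy structure, as is customary for the Vlasov--Poisson system (see \cite{HH}). The estimates of Section \ref{se:fs} replace the linearity of the field equation.

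\begin{proof}[Proof of Theorem \ref{ex}]
Let $\eta_\eps\ge0$ be an even smooth mollifier supported in $B_\eps$, and set
\[
G^\eps[\rho]=\eta_\eps*\n U_{\eta_\eps*\rho}.
\]
For small $\eps$, let $f_\eps^{\rm in}$ be the restriction of $f^{\rm in}$ to $\{|x|+|v|<1/\eps\}$, normalized to mass one. If $\rho$ is a probability density supported in $B_R$, then \eqref{eq:emb} and \eqref{hol} give $\|G^\eps[\rho]\|_{W^{1,\infty}}\le C_\eps w(R)$.

\medskip
First we solve the regularized problem. Let $\mathcal C$ be the convex set of continuous fields $G$ on $[0,1/\eps]\times\R^3$ with $\sup_t\|G(t)\|_{W^{1,\infty}}\le M$, endowed with locally uniform convergence. For $G\in\mathcal C$, let $f$ be the transport of $f_\eps^{\rm in}$ by the measure preserving flow of $\dot x=v$, $\dot v=-G$. Its support lies in $\{|x|+|v|\le C_\eps(1+M)\}$.

Since $w$ is sublinear, $G\mapsto G^\eps[\rho_f]$ maps $\mathcal C$ into itself for large $M$. The function $\eta_\eps*\rho_f$ depends continuously on $G$ in the uniform norm, and it is Lipschitz in time uniformly in $G$. By \eqref{eq:emb} and \eqref{hol}, the map is continuous and has relatively compact image. The Schauder--Tychonoff theorem gives a solution $f_\eps$, on $[0,1/\eps]$, of \eqref{V} with $\n U$ replaced by $G^\eps[\rho_{f_\eps}]$.

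\medskip
Next we derive uniform bounds. Put $\sigma_\eps=\eta_\eps*\rho_{f_\eps}$ and $j=\int vf_\eps\,dv$. Then $\partial_t\sigma_\eps=-\dv(\eta_\eps*j)$, so $\partial_tZ_{\sigma_\eps}=-\Pi(\eta_\eps*j)$ in $\Y'$. By Proposition \ref{pr:xi},
\[
\frac d{dt}E(\sigma_\eps)=\int(\eta_\eps*j)\cdot\big(\bar G+\Pi\xi_{Z_{\sigma_\eps}}\big)=\int j\cdot G^\eps[\rho_{f_\eps}]=-\frac d{dt}\K(f_\eps).
\]
Thus $\K(f_\eps)+E(\sigma_\eps)$ is constant in time. Its initial value tends to $H(f^{\rm in})$ as $\eps\to0$, by \ref{e4} of Proposition \ref{pr:E} and because $\bar U$ is Lipschitz.

By Lemma \ref{le:low} and \eqref{int}, $\K(f_\eps(t))\le C$ uniformly in $t$ and $\eps$. Since $|\n w|\le1$, it follows that $\iint wf_\eps(t)\le C(1+t)$. By \eqref{eq:emb} and \eqref{hol}, the forces are bounded in $L^2_{\rm loc}$, locally uniformly in time.

\medskip
Finally we let $\eps\to0$. For $\varphi\in C_c^\infty(\R^6)$, the equation shows that the functions $t\mapsto\iint f_\eps\varphi$ are locally equi-Lipschitz. So, along a sequence, $f_\eps(t)\rightharpoonup f(t)$ weakly$^*$ for every $t$. The limit is weakly$^*$ continuous, $f(t)\in\F$, $f(0)=f^{\rm in}$ and $\|f(t)\|\le C(1+t)$.

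Moreover $\sigma_\eps(t)\rightharpoonup\rho_{f(t)}$ in $L^{5/3}$. By \ref{e4} of Proposition \ref{pr:E}, the forces converge to $\n U_{\rho_{f(t)}}$ in $L^2_{\rm loc}$ for every $t$. Dominated convergence in time shows that $f$ solves \eqref{V}. Each $f_\eps(t)$ is equimeasurable with $f_\eps^{\rm in}$, and lower semicontinuity gives $f(t)\prec f^{\rm in}$ and $H(f(t))\le H(f^{\rm in})$.
\end{proof}

\end{document}
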